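\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\SKL}{\mathrm{SKL}}
\newcommand{\QED}{$\mathcal{QED}$.\medskip}

\begin{document}
\title{Testing Many Zero Interactions:\\ The Sample Complexity of Independence Testing in Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many observations are needed to test whether the $p$ spins of an Ising model are independent, when the graph is unknown, the interactions have either sign, and no high temperature condition holds. For alternatives at symmetrized Kullback--Leibler distance $\varepsilon$, the known general bounds were $\Omega(p/\varepsilon)$ and $\tilde O(\beta^2p^4/\varepsilon^2)$, where $\beta$ bounds the couplings. Without an external field the answer is $\Theta(p/\varepsilon)$, uniformly in $\beta$. With arbitrary fields it is $\Theta(p^{3/2}/\varepsilon)$, for fixed $\beta\ge1$ and $\varepsilon\ge e^{-\sqrt p}$. In total variation the two answers are $\Theta(p/\varepsilon^2)$ and $\tilde\Theta(p/\varepsilon^2)$. The tests run in polynomial time and do not estimate the model. They rest on a dimension free inequality which shows that the many misspecified two-spin models control the distance of the full model from independence.
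\end{abstract}

\section{Introduction}

Binary data with many coordinates arise in genetics, neuroscience, voting and social networks. A first question about such data is whether the coordinates interact at all. For an unrestricted law on $p$ bits, the number of observations needed to answer it is exponential in $p$. Daskalakis, Dikkala and Kamath \cite{DDK}, henceforth DDK, asked how many are needed under the standard model of pairwise interaction.

Let $x_1,x_2,\dots$ be iid draws from the Ising model
\begin{equation}\label{model}
Q(x)\propto\exp\Big\{\sum_{i}\delta_ix_i+\sum_{i<j}\theta_{ij}x_ix_j\Big\},\qquad x\in\{-1,1\}^p .
\end{equation}
Independence is the hypothesis $H_0:\theta=0$. It imposes $\binom p2$ zero restrictions, and the external field $\delta$ is a nuisance parameter. With $D$ the Kullback--Leibler divergence and infima taken over product laws $P$, write
\[
d_{\SKL}(Q)=\inf_P\{D(Q\|P)+D(P\|Q)\},\qquad d_{\TV}(Q)=\inf_P\TV(Q,P).
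\]
The alternative is $H_1:d(Q)\ge\varepsilon$ for one of these distances. The \emph{sample complexity} is the least number of observations with which some test has both error probabilities at most $1/3$.

DDK work with $d_{\SKL}$. They prove a lower bound of order $p/\varepsilon$ and, when $|\theta_{ij}|\le\beta$, an upper bound $\tilde O(\beta^2p^4/\varepsilon^2)$. At high temperature they obtain $\tilde O(\beta^2p^{10/3}/\varepsilon^2)$, and Gheissari, Lubetzky and Peres \cite{GLP} give an improved statistic in that regime. The rate $p/\varepsilon$ has been attained, up to logarithms, for three classes with no field: forests, sparse ferromagnets, and high temperature ferromagnets \cite{DDK,GLP}. In total variation one can test by first learning $Q$, which takes order $p^2/\varepsilon^2$ observations \cite{DMR}; see \cite{BGMV} for efficient procedures of this type. The analogous problem for Bayesian networks of bounded degree is settled in \cite{BCY}. To our knowledge the general Ising problem has remained open, with or without a field.

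Our approach follows Hill \cite{Hill}; see also \cite{GHM}. To test many zero restrictions in a linear regression, Hill fits many parsimonious models, each with one tested coefficient and the nuisance terms. These models are misspecified under the alternative. Nevertheless their pseudo-true coefficients all vanish exactly when the null is true, so neither sparsity nor an estimate of the full model is needed.

Here the parsimonious model for $(i,j)$ is the two-spin Ising model fitted to $(x_i,x_j)$. Its pseudo-true coupling vanishes exactly when the correlation $\rho_{ij}$ does. DDK already observed that these correlations identify $H_0$, and their general test is a max-test over pairs. What has been missing is identification at the correct scale. We prove that, once $\sum\rho_{ij}^2$ is below a universal constant,
\begin{equation}\label{key}
d_{\SKL}(Q)\le200\max(\beta,1)\sum_{i<j}\rho_{ij}^2
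\end{equation}
for every dimension, graph and field. With no field the factor $\max(\beta,1)$ can be dropped. This leads to the following sample complexities, for $p\ge2$ and $0<\varepsilon\le1/320$.

\begin{center}
\begin{tabular}{llll}
\hline
Model & Distance & Necessary & Sufficient\\ \hline
no field, any $\theta$ & $d_{\SKL}$ & $cp/\varepsilon$ & $Cp/\varepsilon$\\
no field, any $\theta$ & $d_{\TV}$ & $cp/\varepsilon^2$ & $Cp/\varepsilon^2$\\
any field, $|\theta_{ij}|\le\beta$ & $d_{\SKL}$ & $cp^{3/2}/\varepsilon$ & $C\{\beta p^{3/2}+p\ln(1/\varepsilon)\}/\varepsilon$\\
any field, $|\theta_{ij}|\le\beta$ & $d_{\TV}$ & $cp/\varepsilon^2$ & $C\beta p\ln^2(\beta p/\varepsilon)/\varepsilon^2$\\ \hline
\end{tabular}
\end{center}

\noindent Here $\beta\ge1$, and $c,C$ are universal. The four upper bounds and the lower bound $p^{3/2}/\varepsilon$ are new. The other lower bounds are known, and we include a short proof. A bound on the individual couplings is not a high temperature condition: a spin may interact with all the others, with total strength of order $\beta p$.

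The argument departs from earlier work in three places. First, DDK bound the divergence by $\beta$ times the sum of the absolute covariances. Inequality \eqref{key} is quadratic in the correlations, and it comes from a lower bound on the error of the mean field approximation. Second, the global statistics in \cite{DDK,GLP} need variance bounds under the alternative, which is where high temperature enters. We let an excessive variance be itself a reason to reject. This idea comes from the mean tester of Canonne, Chen, Kamath, Levi and Waingarten \cite{CCKLW}. Third, a strong field creates spins that almost never flip. They require weighting and trimming, and they are the reason that the exponent $3/2$ appears.

Section \ref{sec:id} treats identification and the max-test. Section \ref{sec:sum} gives the optimal tests, Section \ref{sec:lb} the lower bounds, and Section \ref{sec:end} concludes. The assumptions and all proofs are in the appendix.

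Throughout, $C$ is a universal constant that may change between appearances, while numbered constants are fixed. The symbols $\tilde O,\tilde\Theta$ hide logarithmic factors, and $\|\cdot\|$ is the Euclidean norm. For a law $\nu$ on $\{-1,1\}^p$, $v_i(\nu)$ and $c_{ij}(\nu)$ are its variances and covariances, and $\nu^\otimes$ is the product of its marginals. Unmarked sums over pairs run over $i<j$.

\section{Identification and Max-Test}\label{sec:id}

We consider two cases, stated in full as Assumption \ref{as} in the appendix:
\begin{equation}\label{cases}
\text{(i) } v_i(Q)\ge v>0\text{ for all }i;\qquad\text{(ii) }|\theta_{ij}|\le\beta\text{ for all }i<j,\text{ where }\beta\ge1 .
\end{equation}
A model with no field satisfies (i) with $v=1$. Let $\rho_{ij}$ be the correlations under $Q$, and set $\eta^2=\sum\rho_{ij}^2\,1\{\theta_{ij}\ne0\}$.

\begin{theorem}\label{th:id}
Write $S=D(Q\|Q^\otimes)+D(Q^\otimes\|Q)$.

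a. In case (i), $\eta<v/200$ implies $S\le200\eta^2/v$.

b. In case (ii), $\eta<1/200$ implies $S\le200\beta\eta^2$.
\end{theorem}

\begin{remark}
Indirect paths can cancel the correlation along any given edge. The theorem says that they cannot nearly do so along all edges at once. The model is essential: for $p\ge3$ the uniform law on $\{\prod_ix_i=1\}$ has no correlations and is far from every product.
\end{remark}

The theorem follows from two lemmas. For a product law $P$ put $\sigma^2(P)=\sum\theta_{ij}^2v_i(P)v_j(P)$.

\begin{lemma}\label{lm:identity}
For every law $\nu$ with full support,
\[
D(\nu\|\nu^\otimes)+D(\nu^\otimes\|Q)=\sum\theta_{ij}c_{ij}(\nu)+D(\nu\|Q).
\]
\end{lemma}

\begin{lemma}\label{lm:gap}
Let $P$ be a product law with full support. If $t\in(0,1]$ satisfies $t\sigma(P)\le1$ and $t\max|\theta_{ij}|\le1$, then $D(P\|Q)\ge t\sigma^2(P)/200$.
\end{lemma}

\begin{remark}
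For $\nu=Q$, Lemma \ref{lm:identity} is the identity used by DDK. Allowing $\nu\ne Q$ will let us trim the data. Lemma \ref{lm:gap} bounds the mean field error from below, whereas \cite{JKM,Aug} bound it from above. For uniform $P$, estimates of this kind follow from moment comparison for quadratic forms; cf.\ \cite{DMR,DLNS}. The constants in that comparison blow up as $v_i(P)\to0$. Our proof instead constructs a perturbation of $P$ with the same marginals, and its constant does not depend on $P$.
\end{remark}

We remove the unknown means by differencing. From $2n$ observations form
\[
z_t=(x_{2t-1}-x_{2t})/2\in\{-1,0,1\}^p,\qquad t=1,\dots,n .
\]
Then $E[z_{ti}z_{tj}]=c_{ij}/2$ and $E[z_{ti}^2]=v_i/2$. Under $H_0$ the coordinates of $z_t$ are independent and symmetric, whatever the field. The counterpart of Hill's statistic is $\mathcal T_n=\max_{i<j}|n^{-1/2}\sum_tz_{ti}z_{tj}|$.

\begin{theorem}\label{th:max}
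Consider case (i), with at most $s$ nonzero couplings. If $n\ge Cv^{-4}s\ln(p)/\varepsilon$, the test that rejects when $\mathcal T_n>\sqrt{2\ln(10p^2)}$ has both error probabilities at most $1/10$ against $d_{\SKL}(Q)\ge\varepsilon$.
\end{theorem}

Thus the rate that DDK found for forests and ferromagnets holds for all graphs and all signs. When the graph is dense, however, the evidence in the parsimonious models has to be added up.

\section{Sum-Tests}\label{sec:sum}

Given iid vectors $\phi_1,\dots,\phi_n$, $n\ge2$, define
\[
U_r=\binom n2^{-1}\sum_{s<t}\langle\phi_s,\phi_t\rangle^r,\qquad r=1,2 .
\]
The \emph{sum-test with threshold $\tau>0$} rejects if $U_1>\tau/n$ or $U_2>\tau^2$. The statistic $U_1$ is the usual unbiased estimator of $\|E\phi_1\|^2$; see \cite{CQ}. Its variance is governed by $\kappa^2=E\langle\phi_1,\phi_2\rangle^2$, which $U_2$ estimates. The tester in \cite{CCKLW} uses a hierarchy of such statistics. Two levels suffice here.

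\begin{lemma}\label{lm:sum}
a. If $E\phi_1=0$, the sum-test rejects with probability at most $5\kappa^2/\tau^2$.

b. If $\|\phi_1\|^2\le n\tau$ a.s.\ and $\|E\phi_1\|^2\ge\Lambda^2\tau/n$, where $\Lambda=3200$, it accepts with probability at most $1/100$.
\end{lemma}

\subsection{Variances Bounded Below}

\begin{theorem}\label{th:bal}
Consider case (i), and apply the sum-test to $\phi_t=(z_{ti}z_{tj})_{i<j}$ with $\tau=10p$. Both error probabilities are at most $1/10$ against $d_{\SKL}(Q)\ge\varepsilon$ if $n\ge Cv^{-4}p/\varepsilon$, and against $d_{\TV}(Q)\ge\varepsilon$ if $n\ge Cv^{-4}p/\varepsilon^2$.
\end{theorem}

\begin{remark}
Under $H_0$, multiplying each $z_{ti}$ by an independent random sign leaves the law of the differences unchanged. A wild bootstrap therefore gives p-values for $\mathcal T_n$, $U_1$ and $U_2$ that are valid in finite samples. The theorems use fixed thresholds, and we have not optimized constants.
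\end{remark}

\subsection{Arbitrary External Fields}

In case (ii) the variances can be arbitrarily small, so the covariances must be reweighted. The \emph{weighted test} uses $3n$ observations and parameters $(m,M,\tau)$.

\begin{enumerate}
\item The first $n$ observations form a pilot sample. Let $b_i$ be the less frequent value of spin $i$ in the pilot, with ties broken by a fixed rule, and let $N_i$ be its count. Set
\[
\omega_i=n/(N_i+1),\qquad W_{ij}=\min(\omega_i\omega_j,M).
\]
\item For a configuration $x$, list the weights $\omega_i$ of the spins with $x_i=b_i$, delete the $m$ largest, and let $\Omega(x)$ be the sum of any that remain. Put
\[
\mathcal A=\{x:\Omega(x)\le B\},\qquad B=110\,p\,(100n)^{1/m}\ln p .
\]
Reject if any of the other $2n$ observations lies outside $\mathcal A$.
\item Otherwise form $z_1,\dots,z_n$ from those $2n$ observations, and apply the sum-test with threshold $\tau$ to $\phi_t=(W_{ij}^{1/2}z_{ti}z_{tj})_{i<j}$.
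\end{enumerate}

Add-one pilot estimates are used in a similar way in \cite{ADK}. We need two settings, with $n\ge3$ and $C_0$ a large universal constant:
\begin{align*}
\text{(I)}\quad&m=7,&&M=n,&&\tau=C_0p,\quad\text{for }n\ge p^{3/2};\\
\text{(II)}\quad&m=\lceil\ln n\rceil,&&M=np,&&\tau=C_0p\ln^2n .
\end{align*}
Write $\alpha_i=\min_bQ(x_i=b)$.

\begin{lemma}\label{lm:weighted}
Consider case (ii) and either setting, with $n\ge C\tau$.

a. Under $H_0$ the weighted test rejects with probability at most $3/100$.

b. Suppose that it accepts with probability greater than $1/50$. In setting (II) suppose also that $\alpha_i\ge10/n$ for all $i$. Then some product law $P$ satisfies
\[
D(P\|Q)\le\Delta,\qquad D(Q\|P)\le\Delta+\frac{Cp\ln n}n,\qquad\text{where }\Delta=C\beta\Big(\frac\tau n+p\sqrt{\frac{\tau}{nM}}\Big).
\]
\end{lemma}

\begin{theorem}\label{th:skl}
In case (ii), let $n\ge C\{\beta p^{3/2}+p\ln(1/\varepsilon)\}/\varepsilon$. The weighted test in setting (I) has both error probabilities at most $1/10$ against $d_{\SKL}(Q)\ge\varepsilon$.
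\end{theorem}

In total variation we can afford to condition the rarest flips away. The \emph{screened test} uses $5n$ observations and $L=1000\ln n$. A spin is \emph{frozen} if one of its values appears at most $L$ times in the first $n$ observations. Let $\mathcal F$ be the set of configurations in which every frozen spin takes its more frequent value. Accept if fewer than two spins are unfrozen. Otherwise keep those of the next $4n$ observations that lie in $\mathcal F$, and reject if fewer than $3n$ are kept. On the first $3n$ kept, run the weighted test in setting (II) for the unfrozen spins. Reject also if some pilot count $N_i$ is below $L/5$.

\begin{theorem}\label{th:tv}
In case (ii), the screened test has both error probabilities at most $1/10$ against $\inf_PD(P\|Q)\ge\varepsilon$ if $n\ge C\beta p\ln^2(\beta p/\varepsilon)/\varepsilon$. The same holds against $d_{\TV}(Q)\ge\varepsilon$ if $n\ge C\beta p\ln^2(\beta p/\varepsilon)/\varepsilon^2$.
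\end{theorem}

\section{Lower Bounds}\label{sec:lb}

The first bound comes from random matchings. It is due to DDK for $d_{\SKL}$; see \cite{CDKS,BCY} for total variation.

\begin{theorem}\label{th:lb1}
Let $\varepsilon\le1/320$. For models with no field and $|\theta_{ij}|\le1$, the sample complexity is at least $cp/\varepsilon$ in $d_{\SKL}$ and at least $cp/\varepsilon^2$ in $d_{\TV}$.
\end{theorem}

The second shows that the nuisance parameter makes the problem polynomially harder.

\begin{theorem}\label{th:lb2}
Let $\varepsilon\le1/320$. For models with arbitrary fields and $|\theta_{ij}|\le1$, the sample complexity in $d_{\SKL}$ exceeds $\lfloor p/2\rfloor^{3/2}/(320\varepsilon)$. This holds even against the smaller alternative $\inf_PD(Q\|P)\ge\varepsilon$.
\end{theorem}

\begin{remark}
In the construction, half of the spins are triggers that flip with probability of order $\varepsilon/p^2$. A flipped trigger imprints its own random pattern on the other half. One appearance of a pattern looks like noise, so a test must wait until some trigger flips twice. That takes order $p^{3/2}/\varepsilon$ observations. With Theorem \ref{th:tv}, this shows that the two directions of the Kullback--Leibler divergence have different exponents, $3/2$ and $1$.
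\end{remark}

\section{Conclusion}\label{sec:end}

The two-spin models control the distance of an Ising model from independence with no loss in the dimension. This yields polynomial time tests that require no sparsity, sign or temperature condition. Without a field they are optimal up to universal constants in both distances. With arbitrary fields and fixed $\beta\ge1$, they are optimal up to constants in $d_{\SKL}$ for $\varepsilon\ge e^{-\sqrt p}$, and up to a squared logarithm in $d_{\TV}$.

We have not determined whether that logarithm is needed, nor the exact dependence on $\beta$ when fields are present. DDK show that some dependence is unavoidable in $d_{\SKL}$. Testing fit to a given model that is not a product is a separate problem, with computational obstacles of its own \cite{BBCSV}, and is not treated here.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
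\section{Appendix}

\subsection{Assumptions}

\begin{assumption}\label{as}
The observations are iid from \eqref{model} with finite parameters, $p\ge2$, and $0<\varepsilon\le1/2$. In case (i), $v_i(Q)\ge v$ for all $i$ and some $v\in(0,1]$, and the couplings are otherwise unrestricted. In case (ii), $\max|\theta_{ij}|\le\beta$ for some $\beta\ge1$, and the field is unrestricted.
\end{assumption}

We use Pinsker's inequality $D\ge2\TV^2$, the bounds $D\le\chi^2$ and $2\TV\le\sqrt{\chi^2}$, and the variational inequality $\ln E_Pe^f\ge E_Rf-D(R\|P)$, valid for any laws $P,R$ on a finite set.

\subsection{Proofs of Main Results}

For a product law $P$ with full support, put $y_i=x_i-E_Px_i$. Since $\ln P$ is affine in $x$, there are numbers $h_i$ with
\begin{equation}\label{f}
f\equiv\ln(Q/P)+D(P\|Q)=\sum_ih_iy_i+\sum\theta_{ij}y_iy_j .
\end{equation}
There is no constant term because $E_Pf=0$.\medskip

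\noindent\textbf{Proof of Lemma \ref{lm:identity}.} Take $P=\nu^\otimes$ and integrate \eqref{f} against $\nu$. The left side gives $D(\nu\|P)-D(\nu\|Q)+D(P\|Q)$. The right side gives $\sum\theta_{ij}c_{ij}(\nu)$. \QED

\noindent\textbf{Proof of Lemma \ref{lm:gap}.} Write $v_i=v_i(P)$, $J_{ij}=J_{ji}=t\theta_{ij}$, $J_{ii}=0$ and $\sigma_J=t\sigma(P)$. Thus $|J_{ij}|\le1$ and $\sigma_J\le1$. By Jensen's inequality, $tD(P\|Q)=t\ln E_Pe^f\ge\ln E_Pe^{tf}$. It suffices to show that the last quantity is at least $\sigma_J^2/200$.

\emph{Step 1: order the spins.} Call $i$ heavy if $\sum_jJ_{ij}^2v_j>1$. Since $\sum_iv_i\sum_jJ_{ij}^2v_j=2\sigma_J^2\le2$, the variances of the heavy spins sum to at most $2$. Relabel so that the heavy spins come first. Then
\[
\sum_{j:\,j<i}J_{ij}^2v_j\le2\qquad\text{for every }i .
\]
Indeed, if $i$ is heavy then so are all earlier spins, and $|J_{ij}|\le1$. If $i$ is not heavy the sum is at most $1$.

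For a set of indices $I$ and $i\in I$, put
\[
\ell_i=\sum_{j:\,j<i,\ j\notin I}J_{ij}y_j,\qquad r_i^2=E_P\ell_i^2\le2,\qquad V=\sum_{i\in I}v_ir_i^2 .
\]
If $I$ is uniformly random, the mean of $V$ is $\sigma_J^2/4$. Fix $I$ with $V\ge\sigma_J^2/4$.

\emph{Step 2: truncate.} Since $|y_j|\le2$, we have $E_P\ell_i^4\le3r_i^4+4r_i^2\le10r_i^2$. Let $\bar\ell_i$ be $\ell_i$ clipped to $[-5,5]$, and $g_i=\bar\ell_i-E_P\bar\ell_i$. Pointwise, $\ell_i\bar\ell_i\ge\ell_i^2-\ell_i^4/25$. Hence
\[
|g_i|\le10,\qquad E_Pg_i=0,\qquad E_Pg_i^2\le r_i^2,\qquad E_P[g_i\ell_i]\ge r_i^2/2 .
\]

\emph{Step 3: perturb $P$.} Let $u=1/20$ and $R=P\prod_{i\in I}(1+ug_iy_i)$. The factors are nonnegative, and each $g_i$ depends only on spins outside $I$. So $R$ is a probability law under which the spins outside $I$ have the same joint law as under $P$. Given them, the spins in $I$ are independent, and $y_i$ has mean $uv_ig_i$. In particular $E_Ry_i=0$ for every $i$, so the linear part of $f$ has mean zero. The chain rule and $D\le\chi^2$ give
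\[
D(R\|P)\le u^2\sum_{i\in I}v_iE_Pg_i^2\le u^2V .
\]

We split $E_R[tf]=\sum J_{ij}E_R[y_iy_j]$ into three parts. Pairs outside $I$ contribute zero. For $i\in I$ and $j\notin I$ we have $E_R[y_iy_j]=uv_iE_P[g_iy_j]$, which vanishes if $j>i$. These pairs contribute $u\sum_{i\in I}v_iE_P[g_i\ell_i]\ge uV/2$. Pairs inside $I$ contribute $u^2\sum J_{ij}v_iv_jE_P[g_ig_j]$. By Cauchy--Schwarz this is at most
\[
u^2\sum_{i<j,\ i,j\in I}|J_{ij}|v_iv_jr_ir_j\le u^2\sigma_JV\le u^2V
\]
in absolute value. The variational inequality yields
\[
\ln E_Pe^{tf}\ge(u/2-2u^2)V=V/50\ge\sigma_J^2/200 .
\]
\QED

\noindent\textbf{Proof of Theorem \ref{th:id}.} Let $\sigma=\sigma(Q^\otimes)$. Lemma \ref{lm:identity} with $\nu=Q$ and Cauchy--Schwarz give $S\le\sigma\eta$, so we may assume $\sigma>0$. Lemma \ref{lm:gap} then gives $t\sigma\le200\eta$ for every admissible $t$.

In case (i), $|\theta_{ij}|\le\sigma/v$, so $t=v\min(1,1/\sigma)$ is admissible. Thus $v\min(\sigma,1)\le200\eta<v$, which forces $\sigma\le200\eta/v$. In case (ii), take $t=\min(1/\beta,1/\sigma)$. Then $\min(\sigma/\beta,1)\le200\eta<1$, which forces $\sigma\le200\beta\eta$. Substitute in $S\le\sigma\eta$. \QED

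\noindent\textbf{Proof of Theorem \ref{th:max}.} If $d_{\SKL}(Q)\ge\varepsilon$, Theorem \ref{th:id}.a gives $\eta^2\ge v^2\varepsilon/200^2$. Therefore
\begin{equation}\label{signal}
\sum c_{ij}^2(Q)\,1\{\theta_{ij}\ne0\}\ge v^4\varepsilon/200^2 .
\end{equation}
Let $\lambda=\sqrt{2\ln(10p^2)}$. By Hoeffding's inequality and a union bound, with probability at least $9/10$ every $n^{-1/2}\sum_tz_{ti}z_{tj}$ is within $\lambda$ of its mean $\sqrt n\,c_{ij}/2$. Under $H_0$ the means are zero. Under $H_1$ one of them has absolute value at least $v^2\sqrt{n\varepsilon/s}/400>2\lambda$. \QED

\noindent\textbf{Proof of Lemma \ref{lm:sum}.} Let $\mu=E\phi_1$ and $\Gamma=E[\phi_1\phi_1']$, so that $\kappa$ is the Frobenius norm of $\Gamma$. We have $EU_1=\|\mu\|^2$ and $EU_2=\kappa^2$. The variance formula for U-statistics gives
\[
\operatorname{Var}U_1\le\frac{4\mu'\Gamma\mu}n+\frac{4\kappa^2}{n^2}\le\frac{4\|\mu\|^2\kappa}n+\frac{4\kappa^2}{n^2}.
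\]
Claim (a) follows from Chebyshev's inequality for $U_1$ and Markov's for $U_2$.

For (b), Chebyshev's inequality gives
\begin{equation}\label{cheb}
\Pr(U_1\le\|\mu\|^2/2)\le16(w+w^2),\qquad w=\kappa/(n\|\mu\|^2).
\end{equation}
If $\kappa\le\Lambda\tau$, then $w\le1/\Lambda$ and $\|\mu\|^2/2>\tau/n$. The test accepts with probability at most $32/\Lambda$.

If $\kappa>\Lambda\tau$, apply \eqref{cheb} to the vectors $\phi_t\otimes\phi_t$. Their first statistic is $U_2$, and their mean has squared norm $\kappa^2$. Since $E\langle\phi_1,\phi_2\rangle^4\le(n\tau)^2\kappa^2$, their value of $w$ is at most $\tau/\kappa<1/\Lambda$. Hence $U_2>\kappa^2/2>\tau^2$ except with probability $32/\Lambda=1/100$. \QED

\noindent\textbf{Proof of Theorem \ref{th:bal}.} Under $H_0$ the products $z_{ti}z_{tj}$, $i<j$, are centered and orthogonal, with variances $v_iv_j/4$. So $\kappa^2\le p^2/32$, and Lemma \ref{lm:sum}.a applies. Under $H_1$, \eqref{signal} gives $\|E\phi_1\|^2\ge v^4\varepsilon/400^2\ge\Lambda^2\tau/n$. Also $\|\phi_1\|^2\le p^2\le n\tau$, so Lemma \ref{lm:sum}.b applies. The claim for total variation follows from $d_{\SKL}\ge4d_{\TV}^2$. \QED

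\noindent\textbf{Proof of Lemma \ref{lm:weighted}.}

\noindent\textbf{Claim (a).} Let $a_i=Q(x_i=b_i)$, which depends on the pilot through $b_i$. If $N$ is binomial$(n,a)$, then
\[
E\frac1{(N+1)^2}\le E\frac2{(N+1)(N+2)}\le\frac2{(na)^2}.
\]
Summing over the two possible values of $b_i$ gives $E(\omega_ia_i)^2\le4$. So with probability at least $99/100$ the pilot satisfies
\[
\sum_i(\omega_ia_i)^2\le400p,\qquad\text{and hence}\qquad\sum_i\omega_ia_i\le20p .
\]
Fix such a pilot.

For a new observation $x$, let $\omega_{(k)}$ be the $k$th largest weight among spins with $x_i=b_i$, or zero if there are fewer than $k$. Set $u_k=110p(100n)^{1/m}/k$. The spins are independent under $H_0$, so for $k>m$
\[
\Pr(\omega_{(k)}>u_k)\le\frac1{k!}\Big(\sum_{i:\,\omega_i>u_k}a_i\Big)^k\le\Big(\frac{20ep}{ku_k}\Big)^k\le\frac{2^{-k}}{100n}.
\]
Since $\sum_{m<k\le p}u_k\le B$, we get $Q(\mathcal A^c)\le1/(200n)$. Step 2 therefore rejects with probability at most $1/100$.

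The coordinates of $\phi_t$ are centered and orthogonal, and $v_i(Q)\le4a_i$. Thus
\[
\kappa^2=\sum\{W_{ij}v_i(Q)v_j(Q)/4\}^2\le16\sum(\omega_ia_i)^2(\omega_ja_j)^2\le8(400p)^2 .
\]
For large $C_0$, Lemma \ref{lm:sum}.a bounds the rejection probability in Step 3 by $1/100$.\medskip

\noindent\textbf{Claim (b).} \emph{Step 1: bound the vectors $\phi_t$.} Suppose $z_t$ is formed from two points of $\mathcal A$. If $z_{ti}\ne0$, one of them has $i$th coordinate $b_i$. So the support of $z_t$ consists of at most $2m$ deleted indices and a set of total weight at most $2B$. Counting the three kinds of pairs, and using $\omega_i\le n$,
\[
\|\phi_t\|^2\le2m^2M+2m\min(pM,2nB)+2B^2 .
\]
In setting (I), $B^2\le Cp^2n^{2/7}\ln^2p\le Cnp$, because $n^{5/7}\ge p^{15/14}$. The right side is then at most $Cnp$. In setting (II), $B\le Cp\ln n$ and $p\le n$, so it is at most $Cnp\ln^2n$. For large $C_0$ we obtain $\|\phi_t\|^2\le n\tau$ in both settings.

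\emph{Step 2: fix a pilot.} The count $N_i$ is at most the count of the less probable value of spin $i$, which is binomial$(n,\alpha_i)$. Hence $E\omega_i^{-2}\le2(\alpha_i+1/n)^2$. By the Cauchy--Schwarz and Markov inequalities, with probability at least $99/100$,
\begin{equation}\label{pilot}
\sum\frac{\theta_{ij}^2}{\omega_i\omega_j}\le200\sum\theta_{ij}^2(\alpha_i+1/n)(\alpha_j+1/n).
\end{equation}
There is therefore a pilot that satisfies \eqref{pilot} and given which the test accepts with probability greater than $1/100$. Fix it.

Then $Q(\mathcal A)^{2n}>1/100$, so $Q(\mathcal A^c)\le\zeta\equiv3/n$. Given that all $2n$ observations lie in $\mathcal A$, they are iid from $\nu_0=Q(\cdot\mid\mathcal A)$, and the sum-test accepts with probability greater than $1/100$. Step 1 and Lemma \ref{lm:sum}.b give
\begin{equation}\label{small}
\sum W_{ij}c_{ij}^2(\nu_0)\le4\Lambda^2\tau/n .
\end{equation}

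\emph{Step 3: choose the product law.} Let
\[
\nu=(1-1/p)\nu_0+Q/p,\qquad P=\nu^\otimes,\qquad v_i=v_i(P),\qquad\sigma=\sigma(P).
\]
The law $\nu$ has full support and satisfies $\nu\le Q/(1-\zeta)$, so $D(\nu\|Q)\le2\zeta$. Since $\TV(\nu,\nu_0)\le\zeta/p$, we have $|c_{ij}(\nu)-c_{ij}(\nu_0)|\le6\zeta/p$. Since $\TV(\nu,Q)\le\zeta$, we have $v_i\ge2(\alpha_i-\zeta)$, that is,
\[
\alpha_i+1/n\le v_i/2+4/n .
\]
In setting (I) this gives $(\alpha_i+1/n)(\alpha_j+1/n)\le v_iv_j+C/M$. In setting (II), $\alpha_i\ge10/n$ implies $v_i\ge14/n$, so $\alpha_i+1/n\le v_i$. In both settings \eqref{pilot} and $1/W_{ij}\le1/(\omega_i\omega_j)+1/M$ yield
\begin{equation}\label{weights}
\sum\theta_{ij}^2/W_{ij}\le C(\sigma^2+\beta^2p^2/M).
\end{equation}

\emph{Step 4: identification.} Put $\Delta_0=D(\nu\|P)+D(P\|Q)$ and $\gamma=\sqrt{\tau/n}$. Lemma \ref{lm:identity}, followed by Cauchy--Schwarz with \eqref{small} and \eqref{weights}, gives
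\[
\Delta_0\le\sum\theta_{ij}c_{ij}(\nu_0)+3\beta p\zeta+2\zeta\le C_1\gamma\sigma+C_1\gamma\beta p/\sqrt M+C\beta p/n .
\]
Lemma \ref{lm:gap} gives $\Delta_0\ge\min(\sigma^2/\beta,\sigma)/200$. The hypothesis $n\ge C\tau$ ensures $C_1\gamma\le1/400$. If $\sigma\ge\beta$, then $C_1\gamma\sigma\le\Delta_0/2$. If $\sigma<\beta$, then
\[
C_1\gamma\sigma\le\frac{\sigma^2}{400\beta}+100\beta C_1^2\gamma^2\le\frac{\Delta_0}2+100\beta C_1^2\gamma^2 .
\]
Since $p/n\le\gamma^2$, either case gives $\Delta_0\le\Delta$. In particular $D(P\|Q)\le\Delta$.

\emph{Step 5: restore the trimmed mass.} Write $Q=(1-\zeta)\nu+\zeta\nu_1$, where $\nu_1$ is a probability law. Let $w_{ib}=\zeta\nu_1(x_i=b)\le\zeta$. Then $P(x_i=b)\ge Q(x_i=b)/p\ge w_{ib}/p$. Use convexity of $D$ and $D(\nu_1\|P)\le E_{\nu_1}\ln(1/P)$ to obtain
\[
D(Q\|P)\le\Delta_0+\sum_{i,b}w_{ib}\ln(p/w_{ib})\le\Delta+2p\zeta\ln(p/\zeta).
\]
The last step holds because $w\ln(p/w)$ increases on $[0,\zeta]$. Finally, $p\le n$ gives $2p\zeta\ln(p/\zeta)\le Cp\ln(n)/n$. \QED

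\noindent\textbf{Proof of Theorem \ref{th:skl}.} The sample size satisfies $n\ge p^{3/2}$ and $n\ge C\tau$, so Lemma \ref{lm:weighted} applies. Part (a) controls the size. If the test accepts with probability greater than $1/50$, part (b) gives
\[
d_{\SKL}(Q)\le C(\beta p^{3/2}+p\ln n)/n .
\]
Since $\ln p\le\sqrt p$, this is less than $\varepsilon$ when the constant in the sample size is large. \QED

\noindent\textbf{Proof of Theorem \ref{th:tv}.} Consider the first claim. The sample size makes $\beta p\ln^2(n)/n$ smaller than any prescribed universal multiple of $\varepsilon$. For $N$ binomial$(n,a)$, Bernstein's inequality shows that
\begin{equation}\label{bern}
|N-na|\le na/2+L/20
\end{equation}
fails with probability at most $2e^{-L/100}=2n^{-10}$. In any one sample of size $n$, it therefore holds for both values of all spins, except with probability at most $1/100$.

Fix a screening sample in which it holds. The less frequent value of a frozen spin has probability at most $2.1L/n$. Thus $Q(\mathcal F^c)\le2.1pL/n\le1/10$. By Chebyshev's inequality, at least $3n$ observations are kept with probability at least $99/100$. On the unfrozen spins the kept observations are iid from $Q'=Q(\cdot\mid\mathcal F)$. This is an Ising model on at most $p$ spins with couplings bounded by $\beta$.

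Under $H_0$, $Q'$ is a product with the original marginals. By \eqref{bern}, both values of each unfrozen spin have probability at least $0.63L/n$. Applying \eqref{bern} to the pilot gives $N_i>L/5$ for all $i$, except with probability $1/100$. With Lemma \ref{lm:weighted}.a, the total rejection probability is at most $6/100$.

Under $H_1$, suppose first that at least two spins are unfrozen, and that some value of one of them has $Q'$-probability below $L/(10n)$. Then \eqref{bern} makes its pilot count less than $L/5$, and the test rejects, except with probability $1/100$.

In all other cases, suppose that the test accepts with conditional probability greater than $1/50$. Then some product $P'$ has $D(P'\|Q')\le C\beta p\ln^2(n)/n$. This follows from Lemma \ref{lm:weighted}.b, because $L/10\ge10$, or from taking $P'=Q'$ if fewer than two spins are unfrozen. Extend $P'$ to a product $P$ by fixing the frozen spins as in $\mathcal F$. Then
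\[
D(P\|Q)=D(P'\|Q')-\ln Q(\mathcal F)\le C\beta p\ln^2(n)/n<\varepsilon,
\]
a contradiction. The total acceptance probability is thus at most $3/100$. The second claim follows from the first by Pinsker's inequality. \QED

\noindent\textbf{Proof of Theorem \ref{th:lb1}.} Let $q=\lfloor p/2\rfloor$, let $P_0$ be uniform, and let $0<\rho\le1/(2\sqrt q)$. For a permutation $\pi$ of $\{1,\dots,q\}$, let $Q_\pi$ have density $G_\pi=\prod_{i\le q}(1+\rho x_ix_{q+\pi(i)})$ relative to $P_0$. This model has no field, and its nonzero couplings equal $\tanh^{-1}\rho<1$.

Put $Z=q^{-1/2}\sum_{i\le q}x_ix_{q+\pi(i)}$ and take norms under $P_0$. We have $\|Z\|_4^4\le3$ and $\|G_\pi-1\|_2^2\le2q\rho^2$. H\"older's inequality gives
\[
\rho\sqrt q=E_{P_0}[(G_\pi-1)Z]\le\|G_\pi-1\|_1^{1/2}\,\|G_\pi-1\|_2^{1/2}\,\|Z\|_4 ,
\]
so $\TV(Q_\pi,P_0)\ge\rho\sqrt q/5$. Under $Q_\pi$ the first $q$ spins are uniform, and so are the rest. Hence every product $P$ has $\TV(P,P_0)\le2\TV(P,Q_\pi)$. The triangle inequality gives $d_{\TV}(Q_\pi)\ge\rho\sqrt q/15$.

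Each cycle of length $k$ of $\pi^{-1}\pi'$ contributes a factor $1+\rho^{2k}$ to $E_{P_0}[G_\pi G_{\pi'}]$. This expectation is thus at most $\exp(\rho^2F+q\rho^4)$, where $F$ is the number of fixed points. For a uniform permutation, $E\binom Fk\le1/k!$, so $Ee^{sF}\le\exp(e^s-1)$ for $s\ge0$. For $n$ observations it follows that
\[
1+\chi^2(E_\pi Q_\pi^n\|P_0^n)\le\exp\{e^{n\rho^2}-1+nq\rho^4\}.
\]
If $n\rho^2\le1/100$, the two laws are within total variation $1/10$, and no test has both errors at most $1/3$. Take $\rho=15\varepsilon/\sqrt q$ for $d_{\TV}$. For $d_{\SKL}$ take $\rho=7.5\sqrt{\varepsilon/q}$ and use $d_{\SKL}\ge4d_{\TV}^2$. \QED

\noindent\textbf{Proof of Theorem \ref{th:lb2}.} Let $q=\lfloor p/2\rfloor$ and $\lambda=32\varepsilon/q^2$, so that $q\lambda\le1/10$. Code the first $q$ spins as $y\in\{0,1\}^q$ and the next $q$ as $w\in\{-1,1\}^q$. A leftover spin is uniform and independent. Write $|y|=\sum_ay_a$. For iid uniform signs $\xi=(\xi_{aj})_{a,j\le q}$, define
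\[
G_a(w)=\prod_{j\le q}(1+\xi_{aj}w_j/2),\qquad Q_\xi(y,w)=\frac{2^{-q}}{Z_\xi}\prod_{a\le q}\{\lambda G_a(w)\}^{y_a}.
\]
This is an Ising model whose nonzero couplings, in the $\pm1$ coding, are $\pm\frac12\tanh^{-1}(1/2)$.

Write $Z_\xi=1+q\lambda+R_\xi$, where $R_\xi\ge0$ is the contribution of $|y|\ge2$. For fixed $w$ the variables $G_a(w)$ are independent with mean one. Therefore
\[
E_\xi R_\xi=(1+\lambda)^q-1-q\lambda\le(q\lambda)^2 ,
\]
and Markov's inequality gives $Z_\xi\le2$ with probability at least $49/50$.

\emph{Step 1: separation.} Fix $\xi$ with $Z_\xi\le2$, and let $H$ and $\mathcal I$ denote entropy and mutual information under $Q_\xi$. For every product $P$, subadditivity of entropy and then Pinsker's inequality give
\[
D(Q_\xi\|P)\ge\sum_aH(y_a)+\sum_jH(w_j)-H(y,w)\ge\sum_j\mathcal I(w_j;y)\ge\frac12\sum_j\operatorname{Var}E[w_j\mid y].
\]
The conditional mean of $w_j$ is $0$ when $y=0$, an event of probability at least $1/2$. It is $\pm1/2$ when $|y|=1$, an event of probability at least $q\lambda/2$. A variance is half the mean squared difference of two independent copies, so each variance above is at least $\frac12\cdot\frac{q\lambda}2\cdot\frac14$. Thus $D(Q_\xi\|P)\ge q^2\lambda/32=\varepsilon$.

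\emph{Step 2: indistinguishability.} Let $P_0$ be the product law with $w$ uniform and $P_0(y_a=1)=\lambda/(1+\lambda)$. Conditioning on $|y|\le1$ moves $Q_\xi$ by at most $R_\xi$ in total variation, and moves $P_0$ by at most $(q\lambda)^2$. Under the two conditioned laws $y$ has the same distribution, which does not depend on $\xi$. Each trigger $a$ is on with probability $\lambda/(1+q\lambda)$.

Among $n$ observations, some trigger is on twice with probability at most $n^2q\lambda^2/2$. If none is, each row of $\xi$ affects at most one observation. Averaging over $\xi$ then makes the $n$ copies of $w$ independent and uniform, exactly as under $P_0$. Hence
\[
\TV(E_\xi Q_\xi^n,P_0^n)\le2n(q\lambda)^2+n^2q\lambda^2/2 .
\]
For $n\le1/(10\lambda\sqrt q)=q^{3/2}/(320\varepsilon)$, this is at most $1/50+1/200=1/40$. A test with both errors at most $1/3$ would reject with probability at most $1/3$ under $P_0^n$. By Step 1 it would reject with probability at least $\frac23\cdot\frac{49}{50}$ under the mixture. These differ by more than $1/40$, a contradiction. \QED

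\end{document}
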